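\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Free Transportation and Log-Sobolev Inequalities in Several Variables without Uniform Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the free transportation and Log-Sobolev inequalities, with non-microstates free entropy, for every confining convex polynomial potential in any number of noncommuting variables. No positive lower bound on the Hessian is assumed anywhere. For a class of convex $C^2$ potentials we give a necessary and sufficient condition for the transportation inequality. Both inequalities persist under small non-convex perturbations. The missing curvature comes from the entropy, which is shown to be uniformly concave on bounded sets, modulo translations, for a suitable coupling. It follows that for these potentials the Schwinger-Dyson equation has a unique bounded solution, at which the microstates and non-microstates entropies agree.
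\end{abstract}

\section{Introduction}

A measure $e^{-V}dx$ on $\R^d$ satisfies Talagrand's transportation inequality and the Log-Sobolev inequality, with constants independent of $d$, as soon as $V$ is uniformly convex. When $V$ is merely convex, dimension free bounds lie much deeper. For subgaussian log-concave measures they were obtained only very recently \cite{O1}.

Free probability describes a limit of infinite dimension, and the same distinction appears there. In one variable, the role of the entropy is played by
\[
E(\mu)=\int V\,d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy).
\]
Let $\mu_V$ be its minimizer, $W_2$ the Wasserstein distance and $I$ the relative free Fisher information. The two inequalities read
\begin{equation}\label{i:1}
c\,W_2^2(\mu,\mu_V)\le E(\mu)-E(\mu_V)\le C\,I(\mu).
\end{equation}
For uniformly convex $V$ they were established in \cite{BV,BS,Bi,HPU}. Ledoux and Popescu \cite{LP} gave direct proofs by mass transportation. Their transportation theorem \cite[Theorem 2]{LP} has three parts. The first gives $c=\rho$ when $V-\rho x^2$ is convex. The second gives some $c>0$ when $V$ is convex and $V''\ge\rho>0$ only near infinity. The third bounds $W_p^p$ when $V-\rho|x|^p$ is convex. The second part stands apart because its proof draws curvature from the logarithmic term. They also asked whether it survives non-convex perturbations such as the double well. For general potentials of one variable, inequalities for the weaker distance $W_1$ were later proved in \cite{MM,P}.

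In $n$ noncommuting variables, the logarithmic term is replaced by one of Voiculescu's entropies, the microstates entropy $\chi$ or the non-microstates entropy $\chi^*$. One has $\chi\le\chi^*$ \cite{BCG}, and the two may differ \cite{O2,J2}. Hiai and Ueda \cite{HU} proved the transportation inequality for $\chi$ and sums of uniformly convex one-variable potentials. Dabrowski \cite{D2} proved it for $\chi^*$ and the quadratic potential, and Diez \cite{Di} obtained a symmetrized form for $\chi$ and the quadratic potential. The Log-Sobolev inequality for the quadratic potential goes back to \cite{V5}. Uniqueness of the equilibrium law \cite{GS} and the equality $\chi(\mu_V)=\chi^*(\mu_V)$ \cite{D4,J1} were likewise proved under uniform convexity hypotheses.

The aim of this paper is to remove uniform convexity, in any number of variables. We work with $E=V-\chi^*$ and call a potential convex if its trace is convex in every tracial von Neumann algebra. Our main result is that
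\begin{quote}
\emph{both inequalities in \eqref{i:1} hold for every convex noncommutative polynomial $V$ whose restriction $v$ to $\R^n$ tends to infinity.}
\end{quote}
The condition on $v$ is necessary. An example is $(X_1^2+X_2^2)^2+(X_2^2+X_3^2)^2$, whose Hessian degenerates on an unbounded set. For a class of convex potentials which includes all convex $C^2$ functions of one variable, we show that the transportation inequality holds if and only if $v$ grows at least quadratically and one explicit $n\times n$ matrix is invertible. For $p\ge2$, the inequality for $W_p^p$ then holds exactly when $v$ grows at least like $|x|^p$. In that case \eqref{i:1} remains true after adding any small polynomial of degree at most $p$. This covers non-convex potentials such as $(\sum X_i^2)^2-\varepsilon\sum X_i^2$.

Monotone transport is not available in several variables. We couple two laws instead by driving their stochastic localizations with the same free Brownian motion. If both are bounded by $R$ in operator norm and $\xi$ is the conjugate system of $X$, the resulting pair $(X,Y)$ satisfies
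\begin{equation}\label{i:2}
\chi^*(Y)\le\chi^*(X)+\langle\xi,Y-X\rangle-\frac{c_n}{R^2}\,\var(Y-X).
\end{equation}
The last term is the main new point, and it involves no potential.

Several ideas are borrowed. Stochastic localization is due to Eldan \cite{El}. Coupling through a common Brownian motion is the device of Lehec \cite{Le} and of Klartag and Lehec \cite{KL}. The free Brownian motion we use is a form of Dabrowski's reversed Brownian motion \cite{D3}, and amalgamation of filtrations appears in free stochastic control \cite{GJNP}. Commutators are used to bound a variance in Voiculescu's free Poincar\'e inequality and in \cite{D1}. The separate treatment of large displacements, of the variance and of the mean follows the plan of \cite{LP}.

The paper is organized as follows. Section 2 constructs bounded equilibrium laws, and Section 3 proves \eqref{i:2}. Sections 4 and 5 treat the transportation and Log-Sobolev inequalities. Section 6 deals with non-convex potentials and Section 7 with microstates entropy.

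\section{Potentials and Equilibrium Laws}

A \emph{tuple} $X=(X_1,\dots,X_n)$ consists of self-adjoint elements of a von Neumann algebra with a faithful normal tracial state $\tau$. Points of $\R^n$ are regarded as scalar tuples. We write
\[
\langle X,Y\rangle=\sum_i\tau(X_iY_i),\qquad \|X\|_p^p=\sum_i\tau(|X_i|^p),\qquad [X,Y]=\sum_i(X_iY_i-Y_iX_i),
\]
as well as $\|X\|_\infty=\max_i\|X_i\|$, $\tau(X)=(\tau(X_i))_i$ and $\var(X)=\|X-\tau(X)\|_2^2$. The trace preserving conditional expectation onto a subalgebra $\N$ is $\E_\N$.

The \emph{law} of $X$ is the collection of its moments. The set $\Sigma_R$ of laws with $\|X\|_\infty\le R$ is compact and metrizable for the convergence of moments. Quantities depending only on the law are written as functions of either the tuple or the law. A \emph{coupling} of $\mu$ and $\nu$ is a pair of tuples $X,Y$ in one algebra with these laws, and $W_p(\mu,\nu)$ is the infimum of $\|X-Y\|_p$ over all couplings \cite{BV}.

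Let $\partial_i$ be the free difference quotients. We call $\xi\in L^2(W^*(X))^n$ the \emph{conjugate system} of $X$ if $\tau(\xi_iP(X))=(\tau\otimes\tau)(\partial_iP(X))$ for all $i$ and all polynomials $P$. Then $\Phi^*(X)=\|\xi\|_2^2$. With $S$ a standard semicircular system free from $X$,
\[
\chi^*(X)=\frac12\int_0^\infty\Big(\frac n{1+u}-\Phi^*(X+\sqrt u\,S)\Big)du+\frac n2\log 2\pi e .
\]
We use three known facts.
\begin{enumerate}
\item[(C1)] The conjugate system of $X+\sqrt u\,S$ is the conditional expectation of $u^{-1/2}S$ onto $W^*(X+\sqrt u\,S)$. If $X$ has a conjugate system $\xi$, it is also the conditional expectation of $\xi$ \cite[Section 3]{V5}.
\item[(C2)] If $\xi$ is the conjugate system of $X$, then $[X,\xi]=0$ \cite{V6}.
\item[(C3)] A tuple with a conjugate system annihilates no nonzero polynomial \cite{MSW}.
\end{enumerate}

A \emph{potential} is a function
\[
V(X)=\sum_{k=1}^m\tau\big(f_k(P_k(X))\big),
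\]
where the $f_k\in C^2(\R)$ are real and the $P_k$ are self-adjoint noncommutative polynomials. It is a \emph{polynomial} if $V(X)=\tau(P(X))$, and we then use the same letter for both. The restriction of $V$ to $\R^n$ is denoted by $v$.

The gradient of $V$ for $\langle\cdot,\cdot\rangle$ is $D_iV=\sum_k\sum_{P_k=\alpha X_i\beta}\beta f_k'(P_k)\alpha$. On each ball $\|X\|_\infty\le R$ it is a uniform limit of polynomials. It is also Lipschitz there for $\|\cdot\|_2$, with a constant controlled by local $C^2$ norms of the $f_k$, because $\|g(A)-g(B)\|_2\le \mathrm{Lip}(g)\|A-B\|_2$. Approximating the $f_k$ by polynomials in $C^2$, we see that $a\mapsto V(X+a)$ is $C^2$ on $\R^n$, and that the $n\times n$ matrix
\[
\mathsf H_V(X)=\nabla_a^2\,V(X+a)\big|_{a=0}
\]
is continuous on each $\Sigma_R$.

We say that $V$ is \emph{convex} if
\[
\Delta_V(Y,X):=V(Y)-V(X)-\langle DV(X),Y-X\rangle\ge0
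\]
for all tuples $X,Y$ in a common algebra. Taking $X=\E_\N Y$, so that $DV(X)\in\N^n$, gives
\begin{equation}\label{jensen}
V(\E_\N Y)\le V(Y).
\end{equation}
The energy and the relative Fisher information are
\[
E_V(X)=V(X)-\chi^*(X),\qquad I_V(X)=\|\xi-DV(X)\|_2^2,
\]
with $I_V(X)=\infty$ if $X$ has no conjugate system $\xi$. An \emph{equilibrium law} is a solution of the Schwinger-Dyson equation $\xi=DV(X)$. For $n=1$ these are the objects of \cite{LP}, up to an additive constant in $E_V$ \cite{V5}, and $V$ is convex exactly when $v$ is.

We say that $V$ has \emph{quadratic growth} if, for some $0<c_1\le1/2$ and $c_2\ge0$,
\begin{equation}\label{growth}
v(x)\ge v(0)+c_1|x|^2-c_2\qquad\text{for all }x\in\R^n.
\end{equation}
Let $r$ be the positive root of $c_1r^2=r+c_2$, and set
\begin{equation}\label{R}
R=r+4n+6,\qquad b(t)=\frac{(|t|-R-1)_+^3}{R+2-|t|}\quad(|t|<R+2).
\end{equation}
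For a potential $U$, consider on tuples of Hermitian $N\times N$ matrices with $\|A\|_\infty<R+2$ the probability measure
\begin{equation}\label{model}
\p_N^U(dA)=\frac1{Z_N(U)}\exp\Big(-N^2\Big(U(A)+\sum_i\tr\, b(A_i)\Big)\Big)dA .
\end{equation}
Here $\tr=N^{-1}\mathrm{Tr}$, and $dA$ is Lebesgue measure for the inner product given by $\mathrm{Tr}$. The law of $A$ is a random point of $\Sigma_{R+2}$, whose distribution we call $\Pi_N^U$.

\begin{theorem}\label{t:ex}
Let $V$ be convex and satisfy \eqref{growth}. For each $d$ there is $\varepsilon_0>0$ with the following property. Let $U=V+P$, where $P$ is a self-adjoint polynomial of degree at most $d$ with coefficients bounded by $\varepsilon_0$. If $\Pi$ is a weak limit point of $(\Pi_N^U)$, then every law in the support of $\Pi$ is an equilibrium law of $U$ and lies in $\Sigma_R$. In particular such a law exists.
\end{theorem}

Bounding the norm by a Catalan recursion is a known technique for trapping potentials \cite{GMS}. Here the trapping comes from an operator inequality implied by convexity alone.

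\begin{proof}
\emph{Step 1.} We claim that for every matrix tuple $A$ and every $x\in\R^n$,
\begin{equation}\label{mono}
\mathrm{Re}\sum_j(A_j-x_j)\big(D_jV(A)-\partial_jv(x)\big)\ge0
\end{equation}
as a Hermitian matrix. Translating $V$ and subtracting a linear term, we may assume $x=0$ and $\nabla v(0)=0$. Let $\tilde A=A\oplus0$ act on $\mathbb C^N\oplus\mathbb C$, so that $DV(\tilde A)=DV(A)\oplus0$.

Fix a unit vector $u\in\mathbb C^N$, and let $O$ be the rotation of angle $t$ in the plane of $u$ and the last basis vector. Since $V(O\tilde AO^*)=V(\tilde A)$, convexity gives $\langle DV(\tilde A),\tilde A-O\tilde AO^*\rangle\ge0$. The compression of $O\tilde AO^*$ to $\mathbb C^N$ is $CAC$, where $C=1-(1-\cos t)uu^*$. Hence $\langle DV(A),A-CAC\rangle\ge0$. Dividing by $1-\cos t$ and letting $t\to0$ gives \eqref{mono} tested on $u$.

\emph{Step 2.} Let $G\ge0$ be a polynomial in the real and imaginary parts of the moments of $A$. Let $\zeta$ be a $C^1$ vector field, bounded in operator norm uniformly in $N$. The density \eqref{model}, extended by zero, is $C^1$. Writing $\mathbf E$ for the expectation under $\p_N^U$, integration by parts gives
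\begin{equation}\label{ibp}
\mathbf E\big[G\,\langle DU(A)+b'(A),\zeta\rangle\big]=\mathbf E\big[G\,N^{-2}\mathrm{div}\,\zeta\big]+O(N^{-2}).
\end{equation}
Fix $i$ and a sign, and let $x$ minimize $y\mapsto v(y)\mp y_i$. Then $|x|\le r$ by \eqref{growth}, and $\partial_jv(x)=\pm\delta_{ij}$. Let $Z=\pm(A_i-x_i)$, with spectral distribution $\nu$. For a $C^1$ function $f\ge0$, put $g(z)=zf(z)$ and $\zeta_j=\mathrm{Re}\big((A_j-x_j)f(Z)\big)$. Then
\[
N^{-2}\mathrm{div}\,\zeta=(n-1)\int f\,d\nu+\iint\frac{g(z)-g(w)}{z-w}\,\nu(dz)\nu(dw).
\]

By \eqref{mono}, $\langle DV(A),\zeta\rangle\ge\int g\,d\nu$. Choose $\varepsilon_0$ so that $\|\sum_j(A_j-x_j)D_jP(A)\|\le1$ whenever $\|A\|_\infty\le R+2$ and $|x|\le r$. Then $\langle DP(A),\zeta\rangle\ge-\int f\,d\nu$. Finally, $(t-x_j)b'(t)\ge|b'(t)|$ for all $j$ and $t$. Thus \eqref{ibp} yields
\begin{equation}\label{J}
0\le\mathbf E\big[G\,\tr\big(f(Z)|b'(A_i)|\big)\big]\le\mathbf E[G\,J_f]+O(N^{-2}),
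\end{equation}
where
\[
J_f=\int(n-z)f(z)\,\nu(dz)+\iint\frac{g(z)-g(w)}{z-w}\,\nu(dz)\nu(dw)
\]
is a continuous function on $\Sigma_{R+2}$. Since $G$ is arbitrary, $J_f\ge0$ on the support of $\Pi$.

\emph{Step 3.} Fix a law in this support. Let $m_0=1$ and $m_k=\int z_+^k\,d\nu$ for $k\ge1$. For $f(z)=z_+^{k+2}/(z^2+\eta)$ with $k\ge0$ and $\eta>0$, we have $0\le g'\le\frac32(z_+^{k+1})'$. Letting $\eta\to0$ in $J_f\ge0$ gives
\[
m_{k+1}\le n\,m_k+\frac32\sum_{j=0}^km_jm_{k-j}\le\Big(n+\frac32\Big)\sum_{j=0}^km_jm_{k-j}.
\]
Comparison with the Catalan numbers gives $m_k\le(4n+6)^k$, that is, $Z\le4n+6$. This holds for all $i$ and both signs, so the law lies in $\Sigma_R$.

Now choose $f$ equal to $0$ on $(-\infty,4n+6]$ and to $1$ on $[4n+7,\infty)$. Then $J_f=0$ on the support of $\Pi$. Using \eqref{J} with $G=1$ and both signs, we get $\mathbf E\,\tr|b'(A_i)|\to0$ along the subsequence defining $\Pi$. For a polynomial field, $N^{-2}\mathrm{div}\,\zeta=\sum_j(\tr\otimes\tr)(\partial_j\zeta_j)$. The limit of \eqref{ibp}, with $G$ arbitrary, is therefore the Schwinger-Dyson equation for $U$ on the support of $\Pi$.
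\end{proof}

\section{Potential Independent Inequalities}

This section concerns the entropy alone. For a tuple $\psi$ and $L>0$, let $\psi^L$ be obtained by applying $t\mapsto\max(-L,\min(t,L))$ to each coordinate.

\begin{theorem}\label{t:c}
For any two laws there are a coupling $(X,Y)$ and a number $Q\in[0,\infty]$ with the following properties, where $\psi=Y-X$ and $\sigma^2=\var(\psi)$.
\begin{enumerate}
\item If $X$ has a conjugate system $\xi$, then $\chi^*(X)$ is finite and
\begin{equation}\label{id}
\chi^*(Y)=\chi^*(X)+\langle\xi,Y-X\rangle-Q .
\end{equation}
The same holds, with the same $Q$, when $X$ and $Y$ are exchanged.
\item If $\|X\|_\infty\le R$ and $Q<\infty$, then for all $s,L>0$,
\begin{equation}\label{comm}
\var(\psi^L)\le18n\Big(R\sqrt s\,\sigma^2+\big(s^{-1/2}+L\big)\sigma\sqrt Q\Big).
\end{equation}
\item If $\|X\|_\infty,\|Y\|_\infty\le R$, then $\sigma^2\le2\cdot10^6\,n^4R^2\,Q$. In particular \eqref{i:2} holds.
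\end{enumerate}
\end{theorem}

\begin{proof}
We first build the coupling. We use the following standard property of free products: if $\mathcal C$ is free from $\N$ and $\N_0\subset\N$, then
\begin{equation}\label{free}
\E_{\N_0\vee\mathcal C}=\E_{\N_0}\quad\text{on }L^2(\N).
\end{equation}

\emph{Localization.} Let $(S_t)$ be an $n$-dimensional free Brownian motion, free from $X$. Set
\[
\theta_t=tX+S_t,\qquad\A_t=W^*(\theta_u:u\le t),\qquad x_t=\E_{\A_t}X,\qquad \xi_t=\theta_t-tx_t=\E_{\A_t}S_t .
\]
Since $\theta_t/t\to X$, the tuple $X$ lies in $\A_\infty=\bigvee_t\A_t$. The algebra $\A_t$ is generated by $\theta_t$ and the bridge $(S_u-\frac utS_t)_{u\le t}$, which is free from $W^*(X,S_t)$. By \eqref{free}, $\E_{\A_t}=\E_{W^*(\theta_t)}$ on $L^2(W^*(X,S_t))$. By (C1), $\xi_t$ is thus the conjugate system of $\theta_t/t$, and $\xi_t=\E_{\A_t}\xi$ when $\xi$ exists. From (C2) we obtain
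\begin{equation}\label{zero}
[x_t,\theta_t]=0 .
\end{equation}
Put $m_X(t)=\|X-x_t\|_2^2$. Since $S_t=\xi_t-t(X-x_t)$ is an orthogonal decomposition, $\|\xi_t\|_2^2=nt-t^2m_X(t)$. Hence $m_X(t)\le n/t$, and the substitution $u=1/t$ gives
\begin{equation}\label{mmse}
\chi^*(X)=\frac12\int_0^\infty\Big(m_X(t)-\frac n{1+t}\Big)dt+\frac n2\log2\pi e .
\end{equation}
If $\xi$ exists, then $\|\xi_t\|_2\le\|\xi\|_2$ and this integral is finite.

\emph{The driving Brownian motion.} Define the adapted process
\begin{equation}\label{B}
B_t=\theta_t-\int_0^tx_u\,du=S_t+\int_0^t(X-x_u)\,du .
\end{equation}
We claim that for $t>s$, $B_t-B_s$ is a semicircular system of variance $t-s$, free from $\A_s$. This is a case of the free L\'evy theorem of \cite{BCG}, and it has a short direct proof.

For a monomial $P$ in indeterminates $z_1,\dots,z_n$ with coefficients in $\A_s$, let $w_P(t)=\tau(P(B_t-B_s))$. The increment $B_{t+h}-B_t$ has zero conditional expectation on $\A_t$. It differs by $O(h)$ in norm from $S_{t+h}-S_t$, which has norm $2\sqrt h$ and is free from $\A_t$. Expanding to second order gives, locally uniformly in $t$,
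\[
w_P(t+h)-w_P(t)=h\sum_i\sum_{P=P_1z_iP_2z_iP_3}w_{P_3P_1}(t)\,w_{P_2}(t)+O(h^{3/2}).
\]
With $w_P(s)=\tau(P(0))$, this determines $w_P$ by induction on the degree. The functions $\tau(P(S_t-S_s))$ satisfy the same relations, and the claim follows.

Thus $B$ is a free Brownian motion whose increments after time $t$ are jointly free from $\A_t$. Let $\B_t=W^*(B_u:u\le t)$ and $\B=\bigvee_t\B_t$. By \eqref{free}, $\E_\B(\A_t)\subset\B_t$.

\emph{The coupling.} Carry out this construction for both laws, marking the objects by superscripts $X$ and $Y$ and writing $y_t=\E_{\A_t^Y}Y$. Identify $B^X$ with $B^Y$, and work in the amalgamated free product $\A^X_\infty*_\B\A^Y_\infty$. Let $\F_t=\A_t^X\vee\A_t^Y$.

Since $\E_\B$ maps $\A^X_t$ and $\A_t^Y$ into $\B_t$, the algebra $\F_t$ is densely spanned by $\B_t$ and by alternating products of $\E_\B$-centered elements of $\A_t^X$ and $\A_t^Y$. Such a product is orthogonal to $\A_\infty^X$ unless it is a single element of $\A^X_t$. Hence
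\begin{equation}\label{square}
\E_{\A^X_\infty}(\F_t)\subset\A_t^X,\qquad\text{and likewise}\qquad \E_{\A^Y_\infty}(\F_t)\subset\A_t^Y.
\end{equation}
It follows that $\E_{\F_t}X=x_t$ and $\E_{\F_t}Y=y_t$. Define
\[
\psi_t=\E_{\F_t}\psi=y_t-x_t,\qquad\delta_t=\|\psi-\psi_t\|_2,\qquad Q=\frac12\int_0^\infty\delta_t^2\,dt .
\]
The construction is symmetric in the two laws, and $\delta_t$ is non-increasing.

\begin{enumerate}
\item By \eqref{B} and $\langle S_T^X,X\rangle=0$, we have $\int_0^Tm_X\,dt=\int_0^T\langle X-x_t,X\rangle dt=\langle B_T,X\rangle$. The same holds for $Y$, so
\[
\int_0^T(m_Y-m_X)\,dt=\langle B_T,\psi\rangle .
\]
On the other hand, $m_Y-m_X=2\langle X-x_t,\psi\rangle+\delta_t^2$, so the same integral equals $2\langle B_T-S_T^X,\psi\rangle+\int_0^T\delta_t^2dt$. Eliminating $\langle B_T,\psi\rangle$ and using $S^X_T=\xi_T-T(X-x_T)$, we get
\[
\frac12\int_0^T(m_Y-m_X)\,dt=\langle\xi_T,\psi\rangle-T\langle X-x_T,\psi-\psi_T\rangle-\frac12\int_0^T\delta_t^2\,dt .
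\]
Let $T\to\infty$. The left side tends to $\chi^*(Y)-\chi^*(X)$ by \eqref{mmse}, and $\xi_T\to\xi$ in $L^2$. The middle term on the right is at most $\sqrt{nT}\,\delta_T\le2n$ in absolute value. If $Q=\infty$, this gives $\chi^*(Y)=-\infty$. If $Q<\infty$, then $T\delta_T^2\to0$ by monotonicity. In both cases \eqref{id} follows.

\item Let $t=2s$. We have $\theta_t^X=B_t+\int_0^tx_u\,du$ and $\theta^Y_t=\theta_t^X+\int_0^t\psi_u\,du$. Subtracting \eqref{zero} for $X$ from \eqref{zero} for $Y$ gives
\begin{equation}\label{A12}
-[\psi_s,B_t]=\Gamma_1+\Gamma_2,
\end{equation}
where
\[
\Gamma_1=[\psi_t-\psi_s,B_t]+\int_0^t\big([\psi_t,x_u]+[x_t,\psi_u]\big)du,\qquad \Gamma_2=\int_0^t[\psi_t,\psi_u-\psi_t]\,du .
\]
Scalars may be subtracted inside commutators, and $\|\psi_u-\tau(\psi)\|_2\le\sigma$. Since $\|B_t\|_\infty=2\sqrt t$ and $\|x_u\|_\infty\le R$,
\[
\|\Gamma_1\|_2\le4\sqrt{2ns}\,\delta_s+8\sqrt n\,Rs\,\sigma,\qquad\|\Gamma_2\|_1\le2\sigma\int_0^t\delta_u\,du\le4\sigma\sqrt{sQ}.
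\]

We test \eqref{A12} against
\[
G=[\phi,B_t-B_s],\qquad\text{where }\ \phi=\E_{\F_s}\zeta,\quad\zeta=\psi^L-\tau(\psi^L).
\]
Truncation is non-decreasing and $1$-Lipschitz, so $\|\zeta\|_2\le\sigma$ and $\var(\psi^L)\le\langle\psi,\zeta\rangle$. In particular $\|G\|_2\le4\sqrt{ns}\,\sigma$ and $\|G\|\le8nL\sqrt s$.

If $\alpha,\beta\in\A_s^X$ and $d=B_t-B_s$, freeness gives
\[
-\tau\big((\alpha B_{t,i}-B_{t,i}\alpha)(\beta d_j-d_j\beta)\big)=2s\,\mathbf 1_{i=j}\big(\tau(\alpha\beta)-\tau(\alpha)\tau(\beta)\big).
\]
In $\tau([x_s,B_t]G)$ we may replace $\phi$ by $\E_{\A_\infty^X}\phi$, which is centered and lies in $\A_s^X$ by \eqref{square}. Hence $-\tau([x_s,B_t]G)=2s\langle x_s,\phi\rangle$. The same holds for $y_s$. Therefore
\[
2s\langle\psi_s,\zeta\rangle=-\tau([\psi_s,B_t]G)\le\|\Gamma_1\|_2\|G\|_2+\|\Gamma_2\|_1\|G\| .
\]
Dividing by $2s$, we obtain
\[
\var(\psi^L)\le\langle\psi_s,\zeta\rangle+\sigma\delta_s\le(8\sqrt2\,n+1)\sigma\delta_s+16nR\sqrt s\,\sigma^2+16nL\,\sigma\sqrt Q .
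\]
Since $\delta_s^2\le2Q/s$, this proves \eqref{comm}.

\item Take $L=2R$, so that $\psi^L=\psi$, and $\sqrt s=1/(36nR)$. Then \eqref{comm} gives $\sigma\le1368\,n^2R\sqrt Q$. \qedhere
\end{enumerate}
\end{proof}

\section{Transportation Inequality}

We can now extend the second and third parts of \cite[Theorem 2]{LP} to several variables, under hypotheses that are also necessary.

\begin{theorem}[Transportation inequality]\label{t:T}
Let $V$ be a convex potential in $n$ variables.
\begin{enumerate}
\item Assume that $V$ has quadratic growth, and let $\mu_V$ be an equilibrium law. Then $\mu_V$ minimizes $E_V$. There is $c>0$ such that
\begin{equation}\label{T}
c\,W_2^2(\mu,\mu_V)\le E_V(\mu)-E_V(\mu_V)\qquad\text{for every law }\mu
\end{equation}
if and only if $\mathsf H_V(\mu_V)$ is invertible. Without quadratic growth, \eqref{T} fails for every choice of a law $\mu_V$ of finite energy.
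\item Inequality \eqref{T} holds if $V$ is a polynomial and $v(x)\to\infty$ as $|x|\to\infty$. It also holds if $n=1$ and $V$ has quadratic growth.
\item Assume \eqref{T} and let $p\ge2$. There is $c'>0$ such that
\begin{equation}\label{Tp}
c'\,W_p^p(\mu,\mu_V)\le E_V(\mu)-E_V(\mu_V)\qquad\text{for every law }\mu
\end{equation}
if and only if
\begin{equation}\label{gp}
\liminf_{|x|\to\infty}|x|^{-p}\,v(x)>0 .
\end{equation}
\end{enumerate}
\end{theorem}

The main estimate is stated separately, since we shall also need it when $X$ is not an equilibrium for $V$.

\begin{proposition}\label{p:1}
Let $V$ be convex and satisfy \eqref{gp} for some $p\ge2$. Let $(X,Y)$ and $Q$ be as in Theorem \ref{t:c}. Assume that $\|X\|_\infty\le R$ and that, for some $\kappa>0$,
\begin{equation}\label{kappa}
\Delta_V(X+a,X)\ge\kappa\min(|a|^2,|a|)\qquad\text{for all }a\in\R^n .
\end{equation}
Then, with a constant $K$ depending only on $V,p,R,\kappa$,
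\begin{equation}\label{coer}
\|Y-X\|_2^2+\|Y-X\|_p^p\le K\big(\Delta_V(Y,X)+Q\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\psi=Y-X$ and $\Delta=\Delta_V(Y,X)$. We may assume that $Q<\infty$, $v(0)=0$ and $v(x)\ge\alpha|x|^p-\beta$ with $\alpha,\beta>0$. The constants $K_j$ depend only on $V,p,R,\kappa$.

\emph{Large displacements.} For $L\ge\max(1,2R)$, let
\[
\Theta=\sum_j\tau\big(|\psi_j|^p\,\mathbf 1_{|\psi_j|>L}\big).
\]
Let $i$ index the largest term, and set $e=\mathbf 1_{|\psi_i|>L}$ and $q=1-e$. If $M$ is the ambient algebra, let $\N=eW^*(\psi_i)\oplus qMq$. Then $\E_\N Y=Z+qYq$, where $Z$ is a tuple in the commutative algebra $eW^*(\psi_i)$ and $|Z_i|\ge(|\psi_i|-R)e\ge\frac12|\psi_i|e$. Potentials are additive over direct sums. So \eqref{jensen} and convexity give
\[
V(Y)\ge\tau\big(e\,v(Z)\big)+V(qYq)\ge\tau\big(e\,v(Z)\big)+V(X)+\langle DV(X),qYq-X\rangle .
\]
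In other words, $\Delta\ge\tau(e\,v(Z))-\langle DV(X),Y-qYq\rangle$. We have $\tau(e)\le L^{-p}\Theta$ and, for each $j$,
\[
\|Y_j-qY_jq\|_1\le2\|eY_j\|_1\le2(R+L)\tau(e)+2\tau\big(|\psi_j|\mathbf 1_{|\psi_j|>L}\big)\le5L^{1-p}\Theta .
\]
Therefore
\[
\Delta\ge\Big(\frac{\alpha}{2^pn}-\beta L^{-p}-5n\|DV(X)\|_\infty L^{1-p}\Big)\Theta .
\]
We fix $L$ large, depending only on $V,p,R$, and obtain
\begin{equation}\label{tail}
\|\psi-\psi^L\|_2^2\le\Theta\le K_1\Delta .
\end{equation}

\emph{The mean.} Let $a=\tau(\psi^L)$, so that $|a|\le L\sqrt n$. By \eqref{tail},
\[
\|\psi-a\|_2^2\le2K_1\Delta+2\var(\psi^L).
\]
We use $\Delta_V(Y,X+a)\ge0$, then \eqref{kappa} and the Lipschitz property of $DV$ on the ball of radius $R+L$:
\[
\Delta\ge\Delta_V(X+a,X)+\langle DV(X+a)-DV(X),\psi-a\rangle\ge\frac{\kappa}{L\sqrt n}|a|^2-K_2|a|\,\|\psi-a\|_2 .
\]
Hence $|a|^2\le K_3(\Delta+\|\psi-a\|_2^2)$, and so
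\[
\|\psi\|_2^2\le K_4\big(\Delta+\var(\psi^L)\big).
\]

\emph{The variance.} Insert \eqref{comm}, with $\sigma\le\|\psi\|_2$ and $s$ chosen so that $18nK_4R\sqrt s=1/2$. This gives
\[
\|\psi\|_2^2\le2K_4\Delta+K_5\|\psi\|_2\sqrt Q,
\]
whence $\|\psi\|_2^2\le4K_4\Delta+K_5^2Q$. Finally, $\|\psi\|_p^p\le L^{p-2}\|\psi\|_2^2+\Theta$, and \eqref{tail} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:T}]
\emph{Parts 1 and 3.} Under quadratic growth an equilibrium law exists by Theorem \ref{t:ex}. Couple $X\sim\mu_V$ and $Y\sim\mu$ by Theorem \ref{t:c}. Since $\xi=DV(X)$, identity \eqref{id} becomes
\begin{equation}\label{exact}
E_V(\mu)-E_V(\mu_V)=\Delta_V(Y,X)+Q .
\end{equation}
Thus $\mu_V$ is a minimizer. If $\mathsf H_V(\mu_V)$ is invertible, the convex function $a\mapsto\Delta_V(X+a,X)$ has a nondegenerate minimum at $0$, so \eqref{kappa} holds for some $\kappa$. Proposition \ref{p:1} then gives \eqref{T}, and also \eqref{Tp} under \eqref{gp}.

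Conversely, assume \eqref{Tp} for some $p\ge2$, the case $p=2$ being \eqref{T}. Apply it to the law of $X+a$, where $X\sim\mu_V$. The entropy is translation invariant, and $W_p$ dominates the $\ell^p$ distance between the means. Hence, for some $c''>0$,
\begin{equation}\label{transl}
c''|a|^p\le V(X+a)-V(X)\le\tfrac12v(2a)+\tfrac12V(2X)-V(X).
\end{equation}
This gives \eqref{gp}. For $p=2$, the first inequality also shows that $\mathsf H_V(\mu_V)$ is positive definite.

\emph{Part 2.} Let $V$ be a polynomial of degree $d$ with $v\to\infty$. We first check quadratic growth. Let $x_*$ minimize $v$, and choose $t_0>0$ with $v(x_*+t_0u)\ge v(x_*)+1$ for all unit vectors $u$. The function $g(t)=t^{-2}(v(x_*+tu)-v(x_*))$ is a polynomial of degree at most $d$, and $t^2g(t)$ is non-decreasing for $t\ge0$. By the equivalence of norms on polynomials and scaling, for $T\ge t_0$,
\[
t_0^{-2}\le\max_{[0,T]}g\le C_d\max_{[T/2,T]}g\le4C_d\,g(T).
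\]
This bound is uniform in $u$ and gives \eqref{growth}.

Next, suppose that $a\cdot\mathsf H_V(\mu_V)a=0$ for some $a\ne0$. The polynomial potential $F(Y)=a\cdot\mathsf H_V(Y)a$ is nonnegative by convexity, and it vanishes at $X\sim\mu_V$. So $DF(X)=0$. By (C3), the polynomials $D_iF$ are zero, and therefore $F$ is identically zero. Then $v$ is affine on lines parallel to $a$, which contradicts $v\to\infty$.

If $n=1$, we argue as in \cite{LP}. The law $\mu_V$ is the usual equilibrium measure, whose support is an interval since $v$ is convex \cite[Chapter IV]{ST}. If $\mathsf H_V(\mu_V)=\int v''d\mu_V$ vanished, then $\xi=v'(X)$ would be a scalar. This is incompatible with $\tau(\xi)=0$ and $\tau(\xi X)=1$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof shows that, for a convex potential, \eqref{T} holds with some constant as soon as it holds for the translates of $\mu_V$.
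\item The range $p\ge2$ cannot be enlarged, since $V(X+a)-V(X)=O(|a|^2)$ at a minimizer.
\item If $V-\rho\|\cdot\|_2^2$ is convex, \eqref{exact} gives $c=\rho$ directly, as in the first part of \cite[Theorem 2]{LP}. For $n=1$, \eqref{T} and \eqref{Tp} extend to measures of unbounded support by conditioning on $[-k,k]$ and letting $k\to\infty$.
\end{enumerate}
\end{remark}

\section{Log-Sobolev Inequality}

In \cite{LP}, the Log-Sobolev inequality for potentials that are not uniformly convex is deduced from an HWI inequality. We do not need one, because Proposition \ref{p:1} controls the very coupling that appears in \eqref{id}.

\begin{theorem}[Log-Sobolev]\label{t:L}
Let $V$ be a convex potential with quadratic growth whose equilibrium law $\mu_V$ satisfies \eqref{T}, for instance any convex polynomial with $v\to\infty$. Then there is $K<\infty$ such that
\begin{equation}\label{L}
E_V(\mu)-E_V(\mu_V)\le K\,I_V(\mu)\qquad\text{for every law }\mu .
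\end{equation}
Moreover, $\mu_V$ is the only equilibrium law of $V$.
\end{theorem}

\begin{proof}
Couple $X\sim\mu_V$ and $Y\sim\mu$ by Theorem \ref{t:c}, and let $\psi=Y-X$. We may assume that $Y$ has a conjugate system $\eta$. By \eqref{id} with $X$ and $Y$ exchanged, $\chi^*(X)-\chi^*(Y)=-\langle\eta,\psi\rangle-Q$. Hence, for any potential $U$,
\begin{equation}\label{hwi}
\begin{split}
E_U(Y)-E_U(X)&=\langle DU(Y)-\eta,\psi\rangle-\Delta_U(X,Y)-Q\\
&\le\sqrt{I_U(Y)}\,\|\psi\|_2-\Delta_U(X,Y).
\end{split}
\end{equation}
Take $U=V$, and let $\mathcal E=E_V(\mu)-E_V(\mu_V)$, which is finite. By \eqref{coer} and \eqref{exact}, $\|\psi\|_2^2\le K\mathcal E$. Since $\Delta_V\ge0$, we get $\mathcal E\le\sqrt{K\mathcal E\,I_V(\mu)}$, which is \eqref{L}. If $\mu$ is an equilibrium law, then $I_V(\mu)=0$, so $\mathcal E=0$ and $\psi=0$.
\end{proof}

\section{Non-Convex Potentials}

The curvature provided by the entropy can also absorb some negative curvature of the potential. This gives a positive answer, for small polynomial perturbations and in any number of variables, to the stability question in \cite[Remark 1]{LP}.

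\begin{theorem}\label{t:N}
Let $V$ be as in Theorem \ref{t:L} and satisfy \eqref{gp} for some $p\ge2$. There are $\varepsilon,c,C>0$ with the following property. Let $U=V+P$, where $P$ is a self-adjoint polynomial of degree at most $p$ with coefficients bounded by $\varepsilon$. Then $U$ has a unique equilibrium law $\mu_U$, and for every law $\mu$,
\begin{equation}\label{N}
c\big(W_2^2(\mu,\mu_U)+W_p^p(\mu,\mu_U)\big)\le E_U(\mu)-E_U(\mu_U)\le C\,I_U(\mu).
\end{equation}
\end{theorem}

\begin{proof}
For $\varepsilon\le\varepsilon_0$, Theorem \ref{t:ex} provides an equilibrium law $\mu_U\in\Sigma_R$, with $R$ independent of $P$. As $P\to0$, every limit point of these laws solves the Schwinger-Dyson equation for $V$. Hence $\mu_U\to\mu_V$ by Theorem \ref{t:L}.

By the continuity of $\mathsf H_V$, there are $\lambda,a_0>0$ such that $\mathsf H_V(X+a)\ge\lambda$ whenever $X\sim\mu_U$, $|a|\le a_0$ and $\varepsilon$ is small. By convexity, $X$ then satisfies \eqref{kappa} with $\kappa$ independent of $P$.

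Couple $X$ with $Y\sim\mu$ by Theorem \ref{t:c}. Put $\psi=Y-X$, $\mathcal M=\|\psi\|_2^2+\|\psi\|_p^p$ and $\mathcal E=E_U(\mu)-E_U(\mu_U)$. Both $\Delta_P(Y,X)$ and $\Delta_P(X,Y)$ are linear combinations of traces of monomials in $X$ and $\psi$, each containing between $2$ and $p$ factors $\psi_i$. By H\"older's inequality,
\[
|\Delta_P(Y,X)|+|\Delta_P(X,Y)|\le K'\varepsilon\,\mathcal M,\qquad K'=K'(n,p,R).
\]
Let $K$ be the constant of Proposition \ref{p:1}, and assume $4KK'\varepsilon\le1$. By \eqref{id} and \eqref{coer},
\[
\mathcal E=\Delta_V(Y,X)+Q+\Delta_P(Y,X)\ge\frac{\mathcal M}{2K}.
\]
This is the first inequality in \eqref{N}. If $I_U(\mu)<\infty$, then $\mathcal E<\infty$, and \eqref{hwi} gives
\[
\mathcal E\le\sqrt{I_U(\mu)\,\mathcal M}+K'\varepsilon\,\mathcal M\le\sqrt{2K\mathcal E\,I_U(\mu)}+\frac{\mathcal E}2 .
\]
So $\mathcal E\le8K\,I_U(\mu)$. Uniqueness follows as before.
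\end{proof}

\begin{corollary}
Let $V$ be a self-adjoint polynomial whose homogeneous part of top degree $p\ge2$ is convex and positive on $\R^n\setminus\{0\}$. The lower order terms are arbitrary. Then for all sufficiently small $\beta>0$, the potential $U=\beta V$ has a unique equilibrium law and satisfies \eqref{N}, with constants depending on $\beta$.
\end{corollary}

\begin{proof}
As $\beta\to0$, the polynomial $\beta V(\beta^{-1/p}X)$ tends to the top degree part of $V$, so Theorem \ref{t:N} applies to it. Dilating all tuples by $\lambda>0$ multiplies distances by $\lambda$, divides conjugate systems by $\lambda$, and adds $n\log\lambda$ to $\chi^*$. It therefore changes only the constants in \eqref{N}.
\end{proof}

\begin{remark}
The constants obtained in this paper without uniform convexity depend on $n$, and we do not claim that they are sharp. Theorem \ref{t:N} gives only a sufficient condition. We do not characterize the non-convex potentials in several variables that satisfy \eqref{N}.
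\end{remark}

\section{Random Matrices and Microstates Entropy}

Recall that
\[
\chi(\mu)=\sup_{R'}\,\inf_{\mathcal O}\,\limsup_{N\to\infty}\Big(\frac1{N^2}\log\mathrm{vol}\{A:\ \text{the law of }A\text{ lies in }\mathcal O\}+\frac n2\log N\Big),
\]
where $\mathcal O$ runs over the neighborhoods of $\mu$ in $\Sigma_{R'}$. Since $\chi\le\chi^*$ \cite{BCG}, a transportation inequality for $\chi^*$ implies the one for $\chi$ provided the two entropies agree at equilibrium. The uniqueness statements above show that they do.

\begin{theorem}
Let $U=V+P$ be as in Theorem \ref{t:N}, the case $P=0$ included. Then $\chi(\mu_U)=\chi^*(\mu_U)$. Consequently the first inequality in \eqref{N} also holds with $\chi$ in place of $\chi^*$.
\end{theorem}

\begin{proof}
Set $U_s=\frac{1-s}2\|\cdot\|_2^2+sV$ for $0\le s\le1$, and $U_s=V+(s-1)P$ for $1\le s\le2$. For $s\le1$, the potential $U_s$ is convex and satisfies \eqref{growth} with the constants of $V$. So Theorem \ref{t:ex} applies to every $U_s$ with the same $R$ and $b$.

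For $s<1$ we have $\mathsf H_{U_s}\ge1-s$. By Theorems \ref{t:T}, \ref{t:L} and \ref{t:N}, each $U_s$ thus has a unique equilibrium law $\mu_s$, which minimizes $E_{U_s}$. By Theorem \ref{t:ex}, $\mu_s\in\Sigma_R$ and $\Pi_N^{U_s}$ converges to the Dirac mass at $\mu_s$.

Let $e(s)=E_{U_s}(\mu_s)$, and let $\dot U_s$ denote the derivative in $s$. For $s,s'$ in the same one of the intervals $[0,1]$ and $[1,2]$, minimality gives $e(s')\le e(s)+(s'-s)\dot U_s(\mu_s)$. Hence $e$ is Lipschitz, and $e'(s)=\dot U_s(\mu_s)$ almost everywhere.

Let $F_N(s)=-N^{-2}\log Z_N(U_s)-\frac n2\log N$. Its derivative is the mean of $\dot U_s$ under $\p_N^{U_s}$, which converges boundedly to $\dot U_s(\mu_s)$. The norm of a GUE matrix tends to $2<R$, so $F_N(0)\to-\frac n2\log2\pi=e(0)$. Integrating in $s$ gives $F_N(2)\to e(2)=E_U(\mu_U)$.

Finally, let $\mathcal O$ be a neighborhood of $\mu_U$ in $\Sigma_{R+2}$. Its probability under $\Pi_N^U$ tends to $1$. Since $b\ge0$, for large $N$ the corresponding set of matrices has volume at least $\frac12Z_N(U)\exp(N^2\inf_{\mathcal O}U)$. Shrinking $\mathcal O$, we obtain $\chi(\mu_U)\ge U(\mu_U)-E_U(\mu_U)=\chi^*(\mu_U)$.
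\end{proof}

\end{document}
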